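\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\rpot}[1]{(\!(#1)\!)}
\newcommand{\cpot}[1]{\{\!\{#1\}\!\}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

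\begin{document}

\title{Reducedness of loop spaces of smooth affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every smooth affine variety $X$ in characteristic zero, we determine the reduced locus of its loop space at a very general arc. It consists of the loops whose image in a certain quotient of $X$ with $\A^1$-connected fibres has no pole.

As a consequence, the loop space is reduced at all arcs if and only if $X$ is $\A^1$-connected, if and only if the space of Puiseux loops is a reduced ind-scheme. In any characteristic, separable $\A^1$-connectedness implies reducedness at all arcs. For a semisimple group, this is the condition under which all affine Schubert varieties are normal.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple group over an algebraically closed field of characteristic $p\geq 0$. All of its affine Schubert varieties are normal if $p\nmid\#\pi_1(G)$, by Faltings \cite{Fal} and Pappas--Rapoport \cite{PR}. Haines--Louren\c{c}o--Richarz \cite{HLR} discovered that this fails for the remaining primes. Bieker--Richarz \cite{BR} and Bieker \cite{Bie} then determined which Schubert varieties in the affine Grassmannian stay normal, by studying the transversal slices cut out by the negative loop group.

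The same condition on $p$ decides whether the loop group $LG$ is a reduced ind-scheme. See \cite[Theorem 4.5.1]{BD} and \cite{LS} in characteristic zero, \cite[Theorem 6.1]{PR} and \cite[Theorem 1.4]{HLR} in general, and also \cite{Din}. In this form the problem no longer refers to the group law. The loop space $LX$ of any smooth affine variety $X$ is formally smooth, and its completion at a loop depends only on $\dim X$. Whether this completion is filled out by reduced subschemes of $LX$ depends on the global geometry of $X$. The arguments for groups rest on root subgroups, representation theory or the Birkhoff decomposition, which a general $X$ does not have. Beyond groups, the closest earlier result known to us is due to Bouaziz \cite{Bou}: for a smooth complex affine curve other than $\A^1$, the arcs are open among the loops.

We show that in every dimension the relevant property of $X$ is $\A^1$-connectedness, the analogue of rational connectedness for open varieties studied by Keel--McKernan \cite{KM} and Chen--Zhu \cite{CZ}. The main tool is a substitute for transversal slices and the Birkhoff decomposition that needs no group action.

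\subsection{Results}
Let $k$ be an uncountable algebraically closed field, and let $X$ be a smooth connected affine $k$-variety of dimension $d\geq1$. Its loop space, arc space and Puiseux loop space are the functors
\[
LX(R)=X(R\rpot t),\qquad L^+X(R)=X(R\pot t),\qquad L^{(\infty)}X(R)=\bigcup_{e\geq1}X(R\rpot{t^{1/e}}).
\]
They are ind-schemes. We say that $LX$ is \emph{reduced at} a loop if every infinitesimal deformation of this loop factors through $(LX)_\red$.

A \emph{line} is a morphism $\A^1\to X$, possibly constant. Following \cite[Definition 1.2]{CZ}, we call $X$ \emph{(separably) $\A^1$-connected} if there is a family of lines $f\colon T\times\A^1\to X$ over a variety $T$ such that
\begin{equation}\label{eq:two-point}
T\times\A^2\to X\times X,\qquad (u,s,s')\mapsto(f_u(s),f_u(s'))
\end{equation}
is dominant (and separable). We call $X$ \emph{$\A^1$-uniruled} if it is dominated by a family of non-constant lines.

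\subsubsection{A reducedness criterion}

\begin{theorem}[cf.\ Section \ref{sect:criterion}]\label{thm:criterion}
Assume $\operatorname{char}(k)=0$. The following are equivalent:
\begin{enumerate}
\item $X$ is $\A^1$-connected.
\item $LX$ is reduced at every arc.
\item $LX$ is reduced at some arc whose origin is a very general point of $X$.
\item The ind-scheme $L^{(\infty)}X$ is reduced.
\end{enumerate}
In particular, if $LX$ is reduced, then $X$ is $\A^1$-connected.
\end{theorem}

\begin{theorem}[cf.\ Section \ref{sect:criterion}]\label{thm:char-p}
In any characteristic, if $X$ is separably $\A^1$-connected, then $LX$ is reduced at every arc.
\end{theorem}

A semisimple group is separably $\A^1$-connected exactly when $p\nmid\#\pi_1(G)$, and Theorem \ref{thm:char-p} recovers the reducedness of $LG$ in this case; see Example \ref{ex:groups}.

\subsubsection{The reduced locus}
The necessity in Theorem \ref{thm:criterion} comes from a description of $(LX)_\red$ that holds for all $X$.

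\begin{theorem}[cf.\ Proposition \ref{prop:quotient} and Section \ref{sect:locus}]\label{thm:locus}
Assume $\operatorname{char}(k)=0$. There is a dominant rational map $\rho\colon X\dashrightarrow B$ with irreducible general fibres and the following properties.
\begin{enumerate}
\item Two general points of a general fibre of $\rho$ lie on a line, and $\rho$ contracts every line through a very general point.
\item Let $\gamma_0\in X(k\pot t)$ be an arc with very general origin, and let $\gamma\in X(A\rpot t)$ be a deformation of $\gamma_0$ over a finite local $k$-algebra $A$. Then
\[
\gamma\in(LX)_\red(A)\quad\Longleftrightarrow\quad\rho\circ\gamma\in B(A\pot t).
\]
\end{enumerate}
In particular, the tangent space of $(LX)_\red$ at $\gamma_0$ is $\gamma_0^*T_X+\gamma_0^*T_{X/B}[t^{-1}]$.
\end{theorem}

For $X=\mathrm{GL}_n$ the map $\rho$ is the determinant. In general, part (1) is an affine analogue of the rational quotient of Campana \cite{Cam} and Koll\'ar--Miyaoka--Mori \cite{KMM}; for surfaces compare \cite{Zhu}. The usual gluing argument does not give (1), since smoothing two lines that meet in $X$ produces a curve with two points at infinity. Our proof of (1) uses the loop space instead.

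\begin{corollary}\label{cor:component}
Assume $\operatorname{char}(k)=0$. Then $L^+X$ is an irreducible component of every quasi-compact closed subscheme of $LX$ containing it if and only if $X$ is not $\A^1$-uniruled.
\end{corollary}

Numerical criteria for the existence of lines are the subject of the log bend-and-break conjecture of \cite{KM}, for which see the recent work of Chen--Tseng \cite{CT}. We do not use them.

Two questions are left open. At loops with a pole, we prove reducedness for a general $\A^1$-connected $X$ only after extracting a root of $t$. We also do not know the converse of Theorem \ref{thm:char-p} in positive characteristic.

\subsection{Proof strategy}
Section \ref{sect:loops} reduces questions about $LX$ to noetherian families of loops and gives a test for reducedness. Section \ref{sect:lines} constructs families of lines with arbitrary jets. These two sections are enough for the sufficiency statements.

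The main step is in Section \ref{sect:slices}. A line $f$ defines a loop $f(t^{-1})$, and the space of lines takes the place of the negative loop group. Consider a branch of $LX$ at a very general constant loop. Krull's height theorem shows that it contains a large family $(f_u)$ of lines. Replacing the parameter $u$ by an arc $u(t)$ gives loops $f_{u(t)}(t^{-1})$ in the same branch, and a dimension count shows that they are dense in it. For a group, these loops include the products $g_-(t^{-1})g_+(t)$. It follows that a function which is constant on the lines has no pole on the branch.

In Section \ref{sect:quotient} we apply this to the multivalued first integrals of a maximal family of lines, and show that they are constant on all lines through a very general point. This gives $\rho$. A second application, in Section \ref{sect:main}, determines the reduced locus.

Several ingredients are adapted from elsewhere. Lemma \ref{lem:newton} is Newton's method, used as in \cite{Elk} and \cite[\S6]{Dr2}. Section \ref{sect:lines} follows the theory of free curves in \cite{Kol} and \cite{CZ}. The truncation in Lemma \ref{lem:truncation} follows Drinfeld's proof of the Grinberg--Kazhdan theorem \cite{Dr1}. Substituting arcs for parameters is familiar from the study of components of arc spaces, compare \cite{Nas}.

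\section{Loop spaces}\label{sect:loops}

In this section the characteristic is arbitrary. Fix a closed embedding $X\subset\A^N$, with coordinates $z_1,\dots,z_N$ and ideal $I=(\varphi_j)_j$. Let $L_nX\subset LX$ be the affine scheme of loops whose coordinates have poles of order at most $n$. Then $(LX)_\red=\bigcup_n(L_nX)_\red$.

The letter $K$ always denotes an algebraically closed extension of $k$. A \emph{deformation} of $\gamma_0\in X(K\rpot t)$ is a lift of $\gamma_0$ to $X(A\rpot t)$, for a finite local $K$-algebra $(A,\fm)$. The words ``every arc'' in Theorems \ref{thm:criterion} and \ref{thm:char-p} refer to arcs over all $K$.

\subsection{Approximation}

\begin{lemma}\label{lem:newton}
For every $n$ there is $C\geq0$ with the following property. Let $U$ be the scheme of tuples $\gamma\in t^{-n}R\pot t^N$ with $\varphi_j(\gamma)\in t^{C+1}R\pot t$ for all $j$. There is a retraction $\nu\colon U\to L_nX$. If $\gamma\in L_nX(R)$, $l>2C$ and $\gamma'\equiv\gamma\bmod t^l$, then $\gamma'\in U(R)$ and $\nu(\gamma')\equiv\gamma\bmod t^{l-2C}$.
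\end{lemma}

\begin{proof}
Since $X$ is smooth, $k[z]/I^2\to k[z]/I$ has a section. So there are $\theta\colon\A^N\to\A^N$ and polynomials $a_{ij}$, $a'_{hij}$ with
\[
\theta_i-z_i=\sum_j a_{ij}\varphi_j,\qquad \varphi_h\circ\theta=\sum_{i,j}a'_{hij}\varphi_i\varphi_j.
\]
Let $C$ be $n$ times the largest degree of the $\varphi_j$, $a_{ij}$, $a'_{hij}$. Suppose all $\varphi_j(\gamma)$ are divisible by $t^{C+\mu}$ with $\mu\geq1$. Then $\theta(\gamma)\equiv\gamma\bmod t^\mu$, and all $\varphi_j(\theta(\gamma))$ are divisible by $t^{C+2\mu}$. Hence the iterates of $\theta$ converge to a retraction $\nu$ with $\nu(\gamma)\equiv\gamma\bmod t^\mu$. For the last assertion, apply this to $\gamma'$ with $\mu=l-2C$.
\end{proof}

If $\gamma'$ is obtained from $\gamma$ by deleting the terms of degree at least $l$, we call $\nu(\gamma')$ the \emph{$l$-th approximation} of $\gamma$. It is defined over the subalgebra of $R$ generated by the finitely many coefficients of $\gamma'$.

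\begin{corollary}\label{cor:artinian}
The ring $\cO(L_nX)$ embeds into a finite product of finite local algebras over algebraically closed extensions of $k$.
\end{corollary}

\begin{proof}
The equations of $U$ involve finitely many coefficients. So $\nu^*$ embeds $\cO(L_nX)$ into $D[\eta_1,\eta_2,\dots]$ for a finitely generated $k$-algebra $D$. By primary decomposition, $D$ embeds into a finite product of local Artinian rings $A_i$. Choose coefficient fields $\kappa_i\supset k$ of the $A_i$, and embed $A_i[\eta]$ into $A_i\otimes_{\kappa_i}\overline{\kappa_i(\eta)}$.
\end{proof}

\subsection{Two tests for reducedness}

\begin{lemma}\label{lem:generization}
Let $\mathcal Z$ be $(LX)_\red$ or $(L^{(\infty)}X)_\red$. Let $D$ be a $K$-algebra which is a domain, let $D\to K$ be a $K$-point, and let $\tilde\gamma_0\in X(D\rpot t)$ have image $\gamma_0\in X(K\rpot t)$. If all deformations of $\tilde\gamma_0$ over $K'=\overline{\operatorname{Frac}D}$ factor through $\mathcal Z$, then so do all deformations of $\gamma_0$.
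\end{lemma}

\begin{proof}
Let $\gamma$ be a deformation of $\gamma_0$ over $A$. The map
\[
D\rpot t\otimes_KA\to D\rpot t\times_{K\rpot t}A\rpot t
\]
is surjective with nilpotent kernel. As $X$ is smooth, $(\tilde\gamma_0,\gamma)$ lifts to a loop $\tilde\gamma$ over $D\otimes_KA$. This loop factors through $\mathcal Z$ over $K'\otimes_KA$, hence over the subring $D\otimes_KA$. The same then holds for its image $\gamma$.
\end{proof}

Put $F=K\rpot t$. Let $h=(h_1,\dots,h_d)$ be formal coordinates on $X_F$ centred at $\gamma_0\in X(F)$. Since $A\rpot t=A\otimes_KF$, the map $\gamma\mapsto h(\gamma)$ identifies the deformations of $\gamma_0$ over $A$ with $\fm\otimes_KF^d$.

\begin{lemma}\label{lem:straight}
Let $\Lambda\subset F^d$ be a $K$-subspace, let $v\in F^d$, and let $m,n\geq0$. Assume that for every $w\in v+\Lambda$ there is a lift $\delta_w\in L_nX(K\pot c)$ of $\gamma_0$ with $h(\delta_w)\equiv cw\bmod c^{m+1}$. Then every deformation $\gamma$ of $\gamma_0$ with $\fm^{m+1}=0$ and $h(\gamma)\in\fm\otimes_K\Lambda$ factors through $(LX)_\red$.
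\end{lemma}

\begin{proof}
Increase $n$ so that $\gamma\in L_nX(A)$. Let $\psi$ be a polynomial in the Laurent coefficients which is nilpotent on $L_nX$. It is a function on all of $LX$, and we must show that $\psi(\gamma)=0$.

Write $h(\gamma)=\sum_{i=1}^l a_iw_i$ with $a_i\in\fm$ and $w_i\in\Lambda$. Let $\tilde\gamma$ be the deformation over $K[c_0,\dots,c_l]/(c_0,\dots,c_l)^{m+1}$ with $h(\tilde\gamma)=c_0v+\sum c_iw_i$. For $\lambda\in K^l$, the substitution $(c_0,\dots,c_l)=c\cdot(1,\lambda)$ turns $\tilde\gamma$ into some $\delta_w$ modulo $c^{m+1}$. We have $\psi(\delta_w)=0$, because $K\pot c$ is reduced. So every homogeneous component of $\psi(\tilde\gamma)$ vanishes at all points $(1,\lambda)$, and therefore is zero. Now substitute $c_0=0$ and $c_i=a_i$.
\end{proof}

\section{Families of lines}\label{sect:lines}

We use the coordinate $s=t^{-1}$ on $\A^1$. The lines of degree at most $n$ form a closed subscheme $M_n\subset L_nX$ of finite type. A family of lines over a variety $T$ is \emph{covering} if it dominates $X$. We write $Z(T)$ for the closure of the image of \eqref{eq:two-point}.

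In characteristic zero, define $r$ by
\[
d+r=\max\{\dim Z(T)\colon T\text{ a covering family}\}.
\]
Thus $r=d$ if and only if $X$ is $\A^1$-connected, and $r>0$ if and only if $X$ is $\A^1$-uniruled. In positive characteristic we assume in this section that $X$ is separably $\A^1$-connected, and we put $r=d$.

\subsection{Lines with many deformations}
A \emph{model} is a smooth quasi-projective morphism $\fX\to\PP^1$ which restricts to $X\times\A^1$ over $\A^1$. A section $f$ of a model restricts to a line. Put $E_f=f^*T_{\fX/\PP^1}$. The scheme of sections has tangent space $H^0(E_f)$ at $f$, and is smooth there if $H^1(E_f)=0$; see \cite[II.1]{Kol}.

If $E_f$ is globally generated, then $E_f\cong E_f^+\oplus\cO^{d-\rk E_f^+}$ with $E_f^+$ ample. In this case the differential of the evaluation map $(\ev_0,\ev_1)$ has rank $d+\rk E_f^+$.

\begin{proposition}\label{prop:families}
For every $m\geq2$ there are a model and a smooth connected affine open subscheme $\cM_m\neq\emptyset$ of its scheme of sections with the following property. For all $f\in\cM_m$ the bundle $E_f$ is globally generated, $\rk E_f^+=r$, and all summands of $E_f^+$ have degree at least $m$.
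\end{proposition}

\begin{proof}
Choose a covering family $T$ with $\dim Z(T)=d+r$ for which \eqref{eq:two-point} is separable onto $Z(T)$. After adding the affine reparametrizations of its members, the maps $(\ev_0,\ev_1)\colon T\to Z(T)$ and $\ev_0\colon T\to X$ are dominant and separable.

For large $n$, the members of $T$ extend to sections of the closure of $X\times\A^1$ in the total space of $\cO_{\PP^1}(n)^N$. We apply N\'eron's smoothening over $k[t]_{(t)}$ \cite[Theorem 3.1/3 and Proposition 3.6/4]{BLR}. It states that, after finitely many blow-ups with centres in the special fibre, every point with values in an extension of discrete valuation rings with the same uniformizer and separable residue extension lifts to the smooth locus. The generic member of $T$ is such a point, with values in $k(T)[t]_{(t)}$. So after shrinking $T$ we have a family of sections of a model.

For general $f\in T$, the map $H^0(E_f)\to E_f|_0$ is onto, so $E_f$ is globally generated. Considering $(\ev_0,\ev_1)$ gives $\rk E_f^+\geq r$. Pull back the model and this section along $s\mapsto s^m$. The positive degrees are then at least $m$.

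Near the new section, the scheme of sections is smooth and the bundles $E_f$ are globally generated. The rank of $E_f^+$ is at least $r$ by semicontinuity of $h^0(E_f^\vee)$, and at most $r$ by the definition of $r$. Hence the $E_f^+$ form a subbundle, and the lower bound on their degrees is an open condition.
\end{proof}

Let $j_m\colon\cM_m\to J_mX$ be the map that takes the $m$-jet at $s=0$. Its differential is the restriction of $H^0(E_f)$ to the $m$-th infinitesimal neighbourhood of $0$. Therefore
\begin{equation}\label{eq:jets}
\rk dj_m=d+mr\quad\text{at every point of }\cM_m.
\end{equation}
If $r>0$, we shrink $\cM_m$ so that $f'(0)\neq0$ for all its members.

\subsection{Multivalued first integrals}

\begin{proposition}\label{prop:integrals}
Assume $\operatorname{char}(k)=0$. There are a dense open subset $\cM\subset\cM_2$, a dominant morphism $f\mapsto V_f$ from $\cM$ to a variety $H$ of dimension $d-r$, and an irreducible closed subvariety $X'\subset H\times X$ with the following properties. The projection $X'\to X$ is dominant and generically finite, and $(V_f,f(s))\in X'$ for all $f\in\cM$ and $s\in\A^1$.
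\end{proposition}

\begin{proof}
The variety $Z=Z(\cM_2)$ has dimension $d+r$. Choose $\cM$ so that $(\ev_0,\ev_1)\colon\cM\to Z$ is smooth, and so that the fibres of the first projection $Z\to X$ over $f(0)$ and $f(1)$ have dimension at most $r$ for all $f\in\cM$.

For $i=0,1$, consider the connected component through $f$ of the fibre of the smooth map $\ev_i$. Let $V_{f,i}\subset X$ be the closure of the union of its members. It is irreducible, of dimension at most $r$. The fibre of $(\ev_0,\ev_1)$ through $f$ has tangent space $H^0(E_f^+(-[0]-[1]))$, on which evaluation at a third point has rank $r$. Hence $\dim(V_{f,0}\cap V_{f,1})\geq r$. So $V_{f,0}=V_{f,1}$, and we call this $r$-dimensional variety $V_f$.

By generic flatness we may shrink $\cM$ so that the closures of the $V_f$ define a morphism to the Hilbert scheme of $\PP^N$ whose image is a variety $H$. This morphism is constant on the components of the fibres of $\ev_0$ and $\ev_1$. Its differential therefore vanishes on
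\[
H^0(E_f^+(-[0]))+H^0(E_f^+(-[1]))=H^0(E_f^+),
\]
and $\dim H\leq d-r$. The universal family $X'\subset H\times X$ is irreducible of dimension $\dim H+r$, and it dominates $X$. The assertions follow.
\end{proof}

We fix a transcendence basis $b_1,\dots,b_{d-r}$ of $k(H)$, and regard its members as rational functions on $X'$.

\section{Transversal slices}\label{sect:slices}

In this section and the next, $\operatorname{char}(k)=0$. Fix a countable algebraically closed subfield $k_0\subset k$ over which $X\subset\A^N$ and the objects of Section \ref{sect:lines} are defined. A $k$-point of a $k_0$-variety is \emph{very general} if it lies on no proper closed subset defined over $k_0$. The group $\operatorname{Aut}(k/k_0)$ permutes these points transitively.

Number the coordinates so that $y=(z_1,\dots,z_d)$ is a transcendence basis of $k_0(X)$, and fix a very general $x\in X$. Then $k_0(X)\subset\hat\cO_{X,x}=k\pot{y-y(x)}$.

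A \emph{test ring} is a complete noetherian local $k$-algebra $(R,\fm)$ with residue field $k$. Put
\[
R\cpot t=\varprojlim_j\,(R/\fm^j)\rpot t.
\]
Its elements are the series $\sum_{j\in\mathbb Z}a_jt^j$ with $a_j\to0$ as $j\to-\infty$, and it contains $R\rpot t$. Fix $n$, and let $\mathcal L(R)$ be the set of $\gamma\in L_nX(R)$ which reduce to the constant loop $x$. For such $\gamma$ and for $b\in\hat\cO_{X,x}$, the element $b(\gamma)\in R\cpot t$ is defined. We say that $b$ \emph{has no pole on $\gamma$} if $b(\gamma)\in R\pot t$. If $\gamma=f(t^{-1})$ for a line $f$ over $R$, this means that $b(f(s))=b(f(0))$ in $R\pot s$.

For the rest of this section, fix an element $b\in\hat\cO_{X,x}$ which is algebraic over $k_0(X)$.

\subsection{A noetherian model}
Write $y_i(\gamma)=\sum_jy_{ij}t^j$. A point of $X(R\cpot t)$ which reduces to $x$ is determined by the $y_{ij}$, and any lift of $y(x)$ occurs. So the subfunctor of $\mathcal L$ on which $y_{ij}=0$ for all $j>m$ is represented by a test ring $\cO_S$, topologically generated by the $y_{ij}$ with $-n\leq j\leq m$. We have closed immersions
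\[
\hat X=\Spec\hat\cO_{X,x}\ \subset\ S_0=\Spec\hat\cO_{M_n,x}\ \subset\ S=\Spec\cO_S,
\]
where $\hat X$ parametrizes the constant lines. The slice $S_0$ is cut out in $S$ by the $dm$ equations $y_{ij}=0$ with $1\leq j\leq m$. Indeed, if $y(\gamma)$ involves no positive power of $t$, then neither does any power series in $y(\gamma)-y(x)$.

\begin{lemma}\label{lem:truncation}
For large $m$ there is a functorial retraction $\sigma$ of $\mathcal L$ onto the subfunctor represented by $\cO_S$, with the following properties.
\begin{enumerate}
\item The function $b$ has no pole on $\gamma$ if and only if it has no pole on $\sigma\gamma$.
\item We have $y(\sigma\gamma)=y(\gamma)+q\eta$ with $\eta\in R\pot t^d$ and $q\in R\pot t$, where $q$ is congruent modulo $\fm$ to a non-zero constant multiple of $t^{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial_i=\partial/\partial y_i$. Choose $0\neq\Delta\in k_0[X]$ such that the derivations $\Delta\partial_i$ preserve $k_0[X]$ and $k_0[X][b]$. Then $\Delta(x)\neq0$. Let $w$ be one of $z_1,\dots,z_N,\Delta,b$. For a multi-index $\alpha\neq0$ put $Q_\alpha=\Delta^{2|\alpha|-1}\partial^\alpha w$. We have
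\[
\Delta^{2|\alpha|+1}\partial_i\partial^\alpha w=\Delta\cdot(\Delta\partial_iQ_\alpha)-(2|\alpha|-1)(\Delta\partial_i\Delta)\,Q_\alpha.
\]
By induction, $Q_\alpha$ is a polynomial in $z$ (in $z$ and $b$ if $w=b$) whose degree grows at most linearly in $|\alpha|$. Choose $C'$ with $\deg Q_\alpha+2\deg\Delta\leq C'|\alpha|$ for all $w$ and $\alpha$, and let $m\geq nC'$.

For $\gamma\in\mathcal L(R)$ put $q=t^{m+1}\Delta(\gamma)^2\in R\pot t$. For $\eta\in\fm R\pot t^d$ define $\gamma^\eta\in X(R\cpot t)$ by $y(\gamma^\eta)=y(\gamma)+q\eta$. Taylor's formula reads
\[
w(\gamma^\eta)=w(\gamma)+\Delta(\gamma)\sum_{\alpha\neq0}\frac1{\alpha!}\,Q_\alpha(\gamma)\,t^{(m+1)|\alpha|}\eta^\alpha.
\]
For $w=z_i$ it shows that $\gamma^\eta\in\mathcal L(R)$. For $w=b$ it shows that $b$ has no pole on $\gamma^\eta$ if it has none on $\gamma$. For $w=\Delta$ it shows that $\Delta(\gamma^\eta)\in\Delta(\gamma)R\pot t^\times$. Hence $\gamma=(\gamma^\eta)^{\eta'}$ for some $\eta'$, and the converse implication for $b$ holds as well.

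By Weierstrass division there is a unique $\eta$ such that $y(\gamma)+q\eta$ has no terms of degree greater than $m$, and this $\eta$ vanishes modulo $\fm$. Put $\sigma\gamma=\gamma^\eta$.
\end{proof}

\subsection{Ranks}
Let $D\to k\pot u$ be a homomorphism from a test ring to a power series ring in finitely many variables. Its \emph{rank} is the rank, over $\operatorname{Frac}k\pot u$, of the Jacobian matrix of the images of generators of the maximal ideal.

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item A homomorphism with kernel $\fp$ has rank at most $\dim D/\fp$.
\item Let $\fp_0\subset\dots\subset\fp_l$ be primes of $D$. There are power series rings $P_i$ over $k$ and local homomorphisms $D\to P_0\to\dots\to P_l$ such that $D\to P_i$ has kernel $\fp_i$ and rank $\dim D/\fp_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic zero, the differential of an element algebraic over a subring lies in the span of the differentials of that subring. Since $D/\fp$ is finite over a power series ring in $\dim D/\fp$ variables, this gives (1).

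For (2) we use resolution of singularities for schemes of finite type over $D$ \cite{Hir}. Put $Y_{-1}=\Spec D$. Given $Y_{i-1}$, choose a closed point of its fibre over $\fp_i$, and let $Y_i$ be a resolution of the closure of this point. Then $Y_i$ is regular and integral, and $Y_i\to\Spec D/\fp_i$ is proper, surjective and generically finite. Choose a closed point of $Y_l$, and let $P_i$ be the completed local ring of $Y_i$ at its image. The kernel of $D\to P_i$ is $\fp_i$, and $\dim P_i=\dim D/\fp_i$ by the dimension formula. A regular system of parameters taken from the local ring of $Y_i$ is algebraic over $D/\fp_i$. So the rank is $\dim P_i$.
\end{proof}

\subsection{The slice theorem}

\begin{theorem}\label{thm:slice}
Let $R\to R_1$ be a homomorphism of test rings which are domains, and let $\gamma\in\mathcal L(R)$. Assume that the image of $\gamma$ in $\mathcal L(R_1)$ is a line, and let $W_0\subset S_0$ be the closure of the image of $\Spec R_1$. Assume further that
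\begin{enumerate}
\item $W_0$ contains $\hat X$;
\item for every integral closed subscheme $W\subset S_0$ containing $W_0$, the function $b$ has no pole on the universal line over $W$.
\end{enumerate}
Then $b$ has no pole on $\gamma$.
\end{theorem}

\begin{proof}
Fix $m$ and $\sigma$ as in Lemma \ref{lem:truncation}. The loop $\sigma\gamma$ defines a morphism $\Spec R\to S$. Let $Y$ be an irreducible component of $S$ containing its image, with the reduced structure. It suffices to show that $b$ has no pole on the universal loop over $Y$.

Since $\sigma$ fixes lines, $Y$ contains $W_0$. Let $W$ be an irreducible component of $Y\cap S_0$ containing $W_0$. By Krull's height theorem,
\begin{equation}\label{eq:krull}
\dim W\geq\dim Y-dm.
\end{equation}
Apply Lemma \ref{lem:rank}(2) to $Y\supset W\supset\hat X$. We obtain homomorphisms
\[
\cO_S\to k\pot v\to k\pot u\to P_2.
\]
Let $\gamma_Y(v;t)$ be the resulting loop over $k\pot v$, and write the second map as $v=\iota(u)$. Then $\gamma_Y(\iota(u);t)=f(u;t^{-1})$ for a line $f(u;s)$ over $k\pot u$.

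Take $m+1$ copies $u_0,\dots,u_m$ of the tuple of variables $u$. Put $P=k\pot{u_0,\dots,u_m}$ and $u(t)=\sum_ju_jt^j$, and define
\[
\Theta=f(u(t);t^{-1})\in\mathcal L(P).
\]
By assumption (2), $b(f(u;s))=b(f(u;0))$. Hence $b(\Theta)=b(f(u(t);0))\in P\pot t$. So $b$ has no pole on $\Theta$, and none on $\sigma\Theta$. It remains to prove that the homomorphism $\cO_S\to P$ defined by $\sigma\Theta$ factors through an injection $\cO_Y\to P$.

\emph{Step 1: it factors through $\cO_Y$.} Consider the loop
\[
\Gamma=\gamma_Y\bigl(v+\iota(u(t));t\bigr)\in\mathcal L(P\pot v).
\]
The substitution makes sense because $t^n\gamma_Y$ has coordinates in $k\pot{v,t}$. The kernel of the homomorphism $\cO_S\to P\pot v$ defined by $\sigma\Gamma$ is prime. Setting $u_0=\dots=u_m=0$ turns $\sigma\Gamma$ into $\gamma_Y$. So this kernel is contained in the minimal prime defining $Y$, and therefore equals it. Setting $v=0$ turns $\sigma\Gamma$ into $\sigma\Theta$, which proves the claim.

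\emph{Step 2: the map $\cO_Y\to P$ has rank at least $\dim W+dm$.} Put $\KK=\operatorname{Frac}k\pot u$. Let $\Xi\subset\KK[t^{-1}]^d$ be the $\KK$-span of the partial derivatives of $y(f(u;t^{-1}))$ with respect to the variables $u$. The $y_{ij}$ with $j\leq0$ generate $\cO_W$ topologically, so $\dim\Xi=\dim W$. The functions $y_{1,0},\dots,y_{d,0}$ have a Jacobian of rank $d$ in $P_2$, hence also in $k\pot u$. This says that the constant term map $\Xi\to\KK^d$ is onto. Comparing the coefficients of $t,\dots,t^m$ in turn, we get
\[
\dim(\Xi+t\,\Xi+\dots+t^m\,\Xi)\geq\dim W+dm.
\]

Restrict the Jacobian matrix to the locus $u_1=\dots=u_m=0$, and identify $u_0$ with $u$. There the partial derivatives of $y(\Theta)$ with respect to the variables $u_j$ span $t^j\,\Xi$. In particular they have no terms of degree greater than $m$. We claim that $y(\sigma\Theta)=y(\Theta)+q\eta$ has the same partial derivatives on this locus. Indeed, $\Theta$ is a line there, so $\eta=0$ and
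\[
\partial y(\sigma\Theta)-\partial y(\Theta)=q\,\partial\eta
\]
for every partial derivative $\partial$. The left side has no terms of degree greater than $m$. Uniqueness in Weierstrass division gives $\partial\eta=0$. This proves Step 2.

By \eqref{eq:krull}, the rank of $\cO_Y\to P$ is at least $\dim Y$. Since $\cO_Y$ is a domain, Lemma \ref{lem:rank}(1) shows that the map is injective.
\end{proof}

\section{The \texorpdfstring{$\A^1$}{A1}-connected quotient}\label{sect:quotient}

We keep the notation of Proposition \ref{prop:integrals}. Let $b$ be one of $b_1,\dots,b_{d-r}$. Fix a very general $f\in\cM$, and put $x=f(0)$. The point $(V_f,x)\in X'$ is very general, so $X'\to X$ is \'etale there. We may thus regard $b$ as an element of $\hat\cO_{X,x}$ which is algebraic over $k_0(X)$.

Let $\mathbf f$ be the universal line over $\hat\cO_{\cM,f}$. By construction,
\begin{equation}\label{eq:first-integral}
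b(\mathbf f(s))=b(V_{\mathbf f})\quad\text{in }\hat\cO_{\cM,f}\pot s.
\end{equation}
Put $R_1=\hat\cO_{\cM,f}\pot c$. For $e\geq1$, the line $\mathbf f(cs^e)$ over $R_1$ reduces to the constant line $x$.

\begin{lemma}\label{lem:maximal}
Let $n$ be at least the degree of $\mathbf f(cs^e)$, and let $W_0\subset S_0$ be the closure of the image of $\Spec R_1$. Then assumptions \textup{(1)} and \textup{(2)} of Theorem \ref{thm:slice} hold.
\end{lemma}

\begin{proof}
For (1), set $c=0$ and use that $\ev_0$ is smooth.

For (2), let $g$ be the universal line over $W$, and let $I_W$ be the kernel of the homomorphism
\[
\hat\cO_{X\times X,(x,x)}\to\cO_W\pot s
\]
given by $(g(0),g(s))$. It is a prime ideal, and $I_W\subset I_{W_0}$. The closure $T$ of the image of $W$ in $M_n$ is a covering family, and $I_W$ contains the ideal of $Z(T)$. So $V(I_W)$ has dimension at most $d+r$, by the definition of $r$. On the other hand, the homomorphism given by $(\mathbf f(0),\mathbf f(cs^e))$ has rank $d+r$. So $V(I_{W_0})$ has dimension at least $d+r$, by Lemma \ref{lem:rank}(1). Hence $I_W=I_{W_0}$. By \eqref{eq:first-integral}, this ideal contains $b\otimes1-1\otimes b$.
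\end{proof}

The next lemma replaces the gluing of rational curves. If $\xi$ is a field-valued point of $X'$ lying over the generic point of $X'_{k_0}$, we regard $db_\xi$ as a linear form on the tangent space of $X$ at the image of $\xi$.

\begin{lemma}\label{lem:gluing}
Let $x'\in X'$ be very general, and let $g$ be a line such that $g(0)$ is the image of $x'$. Then $db_{x'}(g'(0))=0$.
\end{lemma}

\begin{proof}
Suppose not. Then a certain scheme of finite type over $k_0(X')$ is non-empty, namely the scheme of lines of some bounded degree which start at the generic point and on which $db$ does not vanish there. So such a line exists for every point of $X'$ that lies over the generic point and has values in an algebraically closed field.

Let $\KK$ be an algebraic closure of $\operatorname{Frac}R_1$. We apply this remark to the point $(V_{\mathbf f},\mathbf f(ct^{-1}))\in X'(\KK\rpot t)$. By Puiseux's theorem the line is defined over some $\KK\rpot{t^{1/e}}$. Replace $t$ by $t^e$, and put
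\[
\gamma_0=\mathbf f(ct^{-e}),\qquad\xi=(V_{\mathbf f},\gamma_0).
\]
We obtain a line $g$ over $\KK\rpot t$ with $g(0)=\gamma_0$ and $db_\xi(g'(0))\neq0$. After rescaling the parameter of $g$ by a power of $t$, we may assume that
\begin{equation}\label{eq:pole}
db_\xi(g'(0))\notin\KK\pot t.
\end{equation}

Regard $g(\lambda)$ as a point of $L_nX(\KK[\lambda])$ for some $n$. Let $\gamma$ be its $l$-th approximation, for large $l$. It is defined over the finitely generated $k$-subalgebra $R_0\subset\KK[\lambda]$ described after Lemma \ref{lem:newton}. Setting $\lambda=0$ maps $R_0$ into $R_1$, and it maps $\gamma$ to $\nu(\gamma_0)=\gamma_0$. Let $R$ be the completion of $R_0$ at the preimage of the maximal ideal of $R_1$. This is a reduced test ring, and $\gamma\in\mathcal L(R)$.

Let $\fp$ be the kernel of $R\to R_1$. For each minimal prime $\fq\subset\fp$, Lemma \ref{lem:maximal} allows us to apply Theorem \ref{thm:slice} to $R/\fq\to R_1$. So the coefficients of the negative powers of $t$ in $b(\gamma)$ lie in all such $\fq$. As $R$ is reduced, they vanish in $R_\fp$.

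Now set $\lambda=\varepsilon$ with $\varepsilon^2=0$. This maps $R_0$ into $R_2=R_1\oplus\varepsilon J$ for a finitely generated $R_1$-submodule $J\subset\KK$. The ring $R_2$ is a test ring, so the map extends to $R$. The composite $R\to R_2\subset\KK[\varepsilon]$ factors through $R_\fp$. Therefore $b$ has no pole on the image $\gamma_0+\varepsilon v$ of $\gamma$ in $\mathcal L(R_2)$. Using \eqref{eq:first-integral}, we can write
\[
b(\gamma_0+\varepsilon v)=b(\xi)+\varepsilon\beta\qquad\text{with }\beta\in\KK\pot t.
\]
Let $Q(z,b)=0$ be the minimal equation of $b$ over $k_0(X)$, with denominators cleared. Then $Q(\gamma_0+\varepsilon v,\,b(\xi)+\varepsilon\beta)=0$ in $R_2\rpot t\subset\KK\rpot t[\varepsilon]$. Since $\partial Q/\partial b$ does not vanish at $\xi$, this gives $\beta=db_\xi(v)$. But $v\equiv g'(0)\bmod t^{l-2C}$ by Lemma \ref{lem:newton}. For large $l$ this contradicts \eqref{eq:pole}.
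\end{proof}

\begin{proposition}\label{prop:quotient}
There is a dominant rational map $\rho\colon X\dashrightarrow B$, defined over $k_0$, whose general fibres are irreducible of dimension $r$ and which satisfies Theorem \ref{thm:locus}\textup{(1)}.
\end{proposition}

\begin{proof}
Consider the functions $\phi\in k_0(X)$ such that $d\phi(g'(0))=0$ for all lines $g$ with $g(0)$ very general. They form a subfield which is algebraically closed in $k_0(X)$. Write it as $k_0(B)$, with $B$ smooth and affine. The resulting map $\rho$ has irreducible general fibres.

All points of $X'$ over a very general point of $X$ are very general. So by Lemma \ref{lem:gluing}, the elementary symmetric functions of the values of $b_i$ on the sheets of $X'\to X$ lie in $k_0(B)$. Thus the $b_i$ are algebraic over $k_0(B)$, and $\dim B\geq d-r$.

If a line passes through a very general point, then all but countably many of its points are very general. It is therefore contracted by $\rho$. In particular, $Z(\cM)$ is contained in the main component of $X\times_BX$, which has dimension $2d-\dim B\leq d+r$. Since $\dim Z(\cM)=d+r$, the two coincide and $\dim B=d-r$. This proves the remaining assertions.
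\end{proof}

\section{The reduced locus}\label{sect:main}

\subsection{Proof of Theorem \ref{thm:locus}}\label{sect:locus}
We continue to assume $\operatorname{char}(k)=0$. If a loop $\gamma$ over a test ring $R$ reduces to an arc with very general origin, then $b(\gamma)\in R\cpot t$ is defined for all $b\in k_0(X)$.

\begin{proposition}\label{prop:no-pole}
Let $R$ be a reduced test ring, and let $\gamma\in L_nX(R)$ reduce to an arc with very general origin $x$. Then $b(\gamma)\in R\pot t$ for all $b\in k_0(B)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rank}(2), applied to each minimal prime, we may assume $R=k\pot u$. The coordinates of $\gamma$ and the series $b(\gamma)$ lie in $k\pot{t,u/t^n}$. The substitution $(u,t)\mapsto(\lambda^nu,\lambda t)$ turns $\gamma$ into a loop over $k\pot{\lambda,u}$ which reduces to the constant loop $x$. It multiplies each monomial of $b(\gamma)$ by a power of $\lambda$. So we may assume $\gamma\in\mathcal L(k\pot u)$.

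Next we let $x$ move. The $y_i(x)$ are algebraically independent over $k_0$, and $k$ is formally smooth over $k_0(y(x))$. Hence there is a $k_0$-homomorphism $\tau\colon k\to k\pot{\epsilon_1,\dots,\epsilon_d}$ which lifts the identity and sends $y_i(x)$ to $y_i(x)+\epsilon_i$. Apply $\tau$ to the coefficients of $\gamma$. Since $X$ is defined over $k_0$, we obtain a loop $\gamma^\tau\in\mathcal L(k\pot{\epsilon,u})$. It specializes to $\gamma$ at $\epsilon=0$, and to the universal constant loop over $\hat X$ at $u=0$.

We apply Theorem \ref{thm:slice} to $\gamma^\tau$ with $W_0=\hat X$. To check assumption (2), let $T$ be the closure of the image of $W$ in $M_n$. The map $\ev_0\colon T\to X$ is dominant. So the members of $T$ with very general origin are dense in $T$, and $b$ is constant on each of them by Proposition \ref{prop:quotient}. Writing $b=b'/b''$ with $b',b''\in k_0[X]$, the identity
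\[
b'(g(s))\,b''(g(0))=b'(g(0))\,b''(g(s))
\]
therefore holds for all $g\in T$, and hence over $W$. Thus $b$ has no pole on $\gamma^\tau$, and none on $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:locus}]
Part (1) is Proposition \ref{prop:quotient}. Let $\gamma_0$ and $\gamma$ be as in (2), and put $x=\gamma_0(0)$.

Suppose that $\gamma$ factors through $(L_nX)_\red$, and let $b\in k_0[B]$. The $l$-th approximation of the universal loop over $(L_nX)_\red$ is defined over a finitely generated reduced algebra $R_0$. Its image $\gamma'$ over $A$ is congruent to $\gamma$ modulo $t^{l-2C}$. For large $l$, the loop $\gamma'$ reduces to an arc with origin $x$, and $b(\gamma')-b(\gamma)\in A\pot t$. The map $R_0\to A$ factors through a completion of $R_0$, which is a reduced test ring. So $b(\gamma)\in A\pot t$ by Proposition \ref{prop:no-pole}. This shows that $\rho\circ\gamma\in B(A\pot t)$.

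Conversely, suppose that $\rho\circ\gamma\in B(A\pot t)$. If $r=0$, then $\rho$ is birational. In that case $\gamma$ is an arc, and we conclude because $L^+X$ is reduced. So let $r>0$, and choose $m\geq2$ with $\fm^{m+1}=0$.

Let $X^\circ\subset X$ be the open subset on which $\rho$ is defined and smooth. The members of $\cM_m$ are contracted by $\rho$. Over $X^\circ$, the map $j_m$ thus takes values in the variety of $m$-jets along the fibres of $\rho$. This variety is smooth of dimension $d+mr$, so $j_m$ is a smooth map to it by \eqref{eq:jets}.

Choose $f\in\cM_m$ with $f(0)=x$. Choose formal coordinates $\tilde y$ centred at $x$ such that the last $d-r$ of them come from \'etale coordinates on $B$, and such that $\tilde y(f(s))=s\mathbf e$ with $\mathbf e=(1,0,\dots,0)$. Put $h=\tilde y-\tilde y(\gamma_0)$. By the assumption on $\gamma$, for large $j$ we have
\[
h(\gamma)\in\fm\otimes_k\Lambda,\qquad\Lambda=t^{1-j}k\pot t^r\oplus k\pot t^{d-r}.
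\]
Let $\alpha\in k\pot t^r$ and $\eta\in k\pot t^{d-r}$. By smoothness of $j_m$, there is a lift $g\in\cM_m(k\pot{c,t})$ of $f$ with
\[
h(g(s))\equiv c\,(0,\eta)+s\,\bigl(\mathbf e+(t\alpha,0)\bigr)\mod s^{m+1}.
\]
The loop $\delta=g(ct^{-j})$ over $k\pot c$ lifts $\gamma_0$. Its pole order is bounded independently of $\alpha$ and $\eta$, since the members of $\cM_m$ have bounded degree. It satisfies
\[
h(\delta)\equiv c\,\bigl(t^{-j}\mathbf e+(t^{1-j}\alpha,\eta)\bigr)\mod c^{m+1}.
\]
Lemma \ref{lem:straight}, with $v=t^{-j}\mathbf e$, shows that $\gamma$ factors through $(LX)_\red$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:component}]
Suppose $r>0$. For large $n$ we have the morphism
\[
L^+\cM_2\times\A^1\to L_nX,\qquad(f,c)\mapsto f(ct^{-1}).
\]
Its source is irreducible. The image of the locus $c=0$ is dense in $L^+X$, and the whole image is not contained in $L^+X$. So $L^+X$ is not a component of $L_nX$.

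Suppose $r=0$, so that $k_0(B)=k_0(X)$. Let $T\subset L_nX$ be an integral closed subscheme containing $L^+X$. A high approximation of the universal loop over $T$ has the same polar part, and is defined over a finitely generated subring of $\cO(T)$. This subring embeds into its completion at a very general constant loop. Proposition \ref{prop:no-pole}, applied to $z_1,\dots,z_N$, shows that the polar part is zero. Hence $T=L^+X$.
\end{proof}

\subsection{Proof of the reducedness criterion}\label{sect:criterion}
The characteristic is now arbitrary.

\begin{lemma}\label{lem:lift}
Assume that $X$ is separably $\A^1$-connected, and put $F=K\rpot t$. Let $f\in\cM_m(F)$ and $\gamma_0=f(0)$. Then every deformation $\gamma$ of $\gamma_0$ with $\fm^{m+1}=0$ factors through $(LX)_\red$.
\end{lemma}

\begin{proof}
Choose formal coordinates $h$ on $X_F$ centred at $\gamma_0$ with $h(f(s))=s\mathbf e$. By \eqref{eq:jets}, the map $j_m\colon\cM_m\to J_mX$ is smooth. It is therefore open on $F$-points for the $t$-adic topology. So there is $l$ with the following property: for each $a\in\mathbf e+t^lK\pot t^d$, a fixed bounded neighbourhood of $f$ contains a line $g_a$ with
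\[
g_a(0)=\gamma_0,\qquad h(g_a(s))\equiv as\mod s^{m+1}.
\]
Choose $j$ such that $h(\gamma)\in\fm\otimes_K\Lambda$ for $\Lambda=t^{l-j}K\pot t^d$. The loops $g_a(ct^{-j})$ have bounded pole order. Lemma \ref{lem:straight} applies to them with $v=t^{-j}\mathbf e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char-p}]
The scheme $L^+X_K$ is integral. By Lemma \ref{lem:generization}, it suffices to treat its geometric generic point. The origin of this arc lies in the image of the smooth map $\ev_0\colon\cM_m\to X$ for every $m$. So the arc lifts to $\cM_m$ by Hensel's lemma, and Lemma \ref{lem:lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(1) $\Rightarrow$ (2) is Theorem \ref{thm:char-p}, and (2) $\Rightarrow$ (3) is clear.

(3) $\Rightarrow$ (1): By Theorem \ref{thm:locus}(2), the bundle $\gamma_0^*T_{X/B}$ has rank $d$. Hence $r=d$.

(4) $\Rightarrow$ (1): Let $x$ be very general and $v\in T_xX$. For some $e$, the loop $x+\varepsilon vt^{-1}$ over $k[\varepsilon]$ lies in the reduced locus of the loop space in the variable $t^{1/e}$. Theorem \ref{thm:locus}(2) for this variable gives $d\rho(v)=0$. Hence $r=d$.

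(1) $\Rightarrow$ (4): After renaming the variable, it suffices to show that each $L_nX$ is contained in $(L^{(\infty)}X)_\red$. By Corollary \ref{cor:artinian}, it suffices to show this for the deformations of an arbitrary $\gamma_0\in X(K\rpot t)$.

Let $D$ be the polynomial ring over $K$ in the coefficients of a universal element $\eta\in D\pot t^N$. For large $l$, the loop $\nu(\gamma_0+t^l\eta)$ over $D$ specializes to every point of $X(K\rpot t)$ congruent to $\gamma_0$ modulo $t^l$. These points are Zariski dense, because $X$ is smooth and connected. By Lemma \ref{lem:generization} we may therefore assume that $\gamma_0\colon\Spec K\rpot t\to X$ is dominant.

Then $\gamma_0$ lies in the image of $\ev_0\colon\cM_m\to X$ for every $m$. By Puiseux's theorem it lifts to $\cM_m(K\rpot{t^{1/e}})$, for some $e$ depending on $m$. We conclude by Lemma \ref{lem:lift} for the variable $t^{1/e}$.
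\end{proof}

\begin{example}\label{ex:groups}
Let $G$ be a semisimple group and $p=\operatorname{char}(k)$. If $p\nmid\#\pi_1(G)$, then $G$ is separably $\A^1$-connected by \cite[Theorem 1.8]{CZ}. By Theorem \ref{thm:char-p} and translation, $LG$ is reduced at every loop. By Corollary \ref{cor:artinian}, it is a reduced ind-scheme.

Conversely, let $f$ be a family of lines in $G$ over a smooth variety $T$ such that \eqref{eq:two-point} is dominant and separable. The kernel of $G^{\mathrm{sc}}\to G$ is finite and diagonalizable, so by the Kummer sequence its torsors over $T\times\A^1$ come from $T$. Hence $f_u(0)^{-1}f_u(s)$ lifts to $G^{\mathrm{sc}}$. The separable dominant map $(u,s,s')\mapsto f_u(s)^{-1}f_u(s')$ then factors through $G^{\mathrm{sc}}$. So $G^{\mathrm{sc}}\to G$ is separable, that is, $p\nmid\#\pi_1(G)$.

Together with \cite{PR} and \cite{HLR}, this shows that all Schubert varieties in the affine Grassmannian of $G$ are normal if and only if the variety $G$ is separably $\A^1$-connected.
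\end{example}

\end{document}
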